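\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mult}{mult}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\def\Q{{\mathbb Q}}
\def\P{{\mathbb P}}
\def\F{{\mathbb F}}
\def\O{{\mathcal O}}
\def\Xbar{\overline{X}}

\title[Adjoint curves and rational approximations]
{Adjoint curves and rational approximations on rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McKinnon conjectured that a rational point which lies on a rational
curve is best approximated along some rational curve.  By a long
analysis of nef cones, he proved this for split rational surfaces of
Picard rank at most four and for several further families of rational
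surfaces.  We give one short proof for all of these surfaces, based on
passing from a singular curve to an adjoint curve.  The same proof covers
every split rational surface of Picard rank at most six.
\end{abstract}

\maketitle

\section{Introduction}

Rational points which come close to a fixed rational point $P$ of a
variety $X$ must have large height.  The approximation constant of $P$
with respect to an ample divisor $D$ records how large.  Along a smooth
rational curve through $P$, this constant is the $D$-degree of the curve.
The simplest thing that could happen, then, is that a curve of least
degree through $P$ is smooth and rational, and that no sequence of points
on $X$ does better than this curve.  We show that this is what happens on
every split surface obtained from the Hirzebruch surface $\F_n$ by at most
$\max\{4,n+2\}$ blowups.  (See Theorem~\ref{main}.)  There is no condition
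on $P$, on $D$, or on the centres of the blowups.

That the best approximations should lie on a rational curve is a
conjecture of McKinnon \cite{Mc}.  He proved it for split rational
surfaces of Picard rank at most four, for the plane blown up at four or
five points in general position, and for two families of blowups of $\F_n$
at fewer than $n$ points.  His method is to find the nef cone of each
surface, cut it into subcones for each position of $P$, and examine the
generators of every subcone.  All of these results are special cases of
Theorem~\ref{main} (see Corollary~\ref{cases} and Remark~\ref{nonsplit}).

McKinnon and Roth \cite{MR2} later proved a general Liouville inequality,
and combined it with the method of subcones to treat cubic surfaces.
Casta\~neda Santos \cite{Ca} settled Picard rank five and some special
blowups of $\F_n$ at up to $2n$ points; we follow the summaries of her
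work in \cite{LMS} and \cite{MS}.  Huang \cite{Hu} treated general points
on a class of toric varieties.  Using the minimal model program, McKinnon
and Satriano \cite{MS} and Lehmann, McKinnon and Satriano \cite{LMS}
deduced the conjecture from Vojta's Main Conjecture, for smooth split
toric surfaces and for all smooth split surfaces respectively.

Our proof computes no cones and runs no minimal model program.  Let $K$ be
the canonical class, and let $\delta$ be the least degree of a curve
through $P$.  Liouville's inequality reduces the problem to showing that a
curve $C$ of multiplicity $m$ at $P$ has degree at least $m\delta$.  A
count of sections shows that $-K$ has degree at least $2\delta$.
Replacing $C$ by a suitable member of the adjoint system $|K+C|$ therefore
lowers the degree by at least $2\delta$, while it lowers the multiplicity
by at most $2$.  Hence there is no counterexample of least degree.

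The reduction by Liouville's inequality is due to McKinnon and Roth, and
we reprove the case we need in Section~2.  Adjoint curves are a classical
tool, going back to Castelnuovo and Enriques.  The anticanonical class
already plays a central role in \cite{MS} and \cite{LMS}, and on the
geometric side in Sano's computation \cite{Sa} of Seshadri constants at
general points of surfaces with an anticanonical pencil, which proceeds
through the cone of curves of the blowup.  Our contribution is the descent
in Section~3, which replaces the case analysis.  The last section
discusses the limits of the method.

\section{Lines}

We work over a number field $k$.  For each place $v$, let $|\cdot|_v$
extend the usual real or $p$-adic absolute value on $\Q$, and put
$w_v=[k_v:\Q_v]/[k:\Q]$, so that $\sum_{v\mid\infty}w_v=1$.  Write
$\|x\|_v=\max_j|x_j|_v$ for a vector $x$.  If $P,Q\in\P^N(k)$ have
coordinate vectors $p$ and $x$, set
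\[H(Q)=\prod_v\|x\|_v^{w_v},\qquad
\dist_v(P,Q)=\frac{\|p\wedge x\|_v}{\|p\|_v\|x\|_v},\]
and, as in \cite{Mc}, let $\dist=\sum_{v\mid\infty}\dist_v$.  On a
projective variety, distances are measured in any projective embedding.
Another embedding changes $\dist(P,\cdot)$ by a factor bounded away from
zero and infinity \cite[Section~2]{MR1}, which does not affect anything
below.

We write $H_D$ for an absolute multiplicative height attached to a divisor
$D$.  Up to bounded factors, heights are compatible with pullback and
satisfy $H_{D+D'}=H_DH_{D'}$, and the height attached to an ample divisor
is bounded below by a positive constant \cite[Theorem~B.3.2]{HS}.

\begin{lem}\label{projection}
Let $P=[1:0:\ldots:0]\in\P^N(k)$, and let
$\lambda([x_0:\ldots:x_N])=[x_1:\ldots:x_N]$ be the projection from $P$.
Then every $Q\neq P$ in $\P^N(k)$ satisfies
\[H(\lambda(Q))\leq\dist(P,Q)H(Q).\]
\end{lem}

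\noindent
{\it Proof:} \/ At every place we have
\[\dist_v(P,Q)=\frac{\max_{j\geq1}|x_j|_v}{\max_{j\geq0}|x_j|_v}\leq1.\]
Therefore
\[\frac{H(\lambda(Q))}{H(Q)}=\prod_v\dist_v(P,Q)^{w_v}
\leq\prod_{v\mid\infty}\dist(P,Q)^{w_v}=\dist(P,Q),\]
as claimed. \qed

\vspace{.1in}

The next definition and conjecture come from \cite{Mc}.

\begin{dfn}
Let $X$ be a projective variety over $k$, $D$ an ample divisor on $X$, and
$P\in X(k)$.  Suppose that $P_i\in X(k)-\{P\}$ and $\dist(P,P_i)\to0$.
The {\em approximation constant} of $\{P_i\}$ is the least $\alpha\geq0$,
if there is one, for which $\dist(P,P_i)^\alpha H_D(P_i)$ is bounded.  If
these constants have a minimum as the sequence varies, it is called the
{\em approximation constant of $P$}.  A sequence attaining the minimum is
a {\em sequence of best approximation}, and a curve containing such a
sequence is a {\em curve of best approximation}.
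\end{dfn}

\begin{conj}[McKinnon]\label{ratcurve}
If $P\in X(k)$ lies on a rational curve defined over $k$, then for every
ample $D$ some rational curve is a curve of best approximation to $P$.
\end{conj}

The following criterion is all the arithmetic we need.  Its lower bound is
the inequality of McKinnon and Roth between the approximation constant and
the Seshadri constant of a rational point \cite[Section~3]{MR2}.

\begin{thm}\label{criterion}
Let $X$ be a smooth projective variety over $k$, and let $D$ be an ample
divisor.  Let $\sigma\colon\widetilde X\to X$ be the blowup of
$P\in X(k)$, with exceptional divisor $E$.  Let $C\subseteq X$ be a curve
through $P$ which is isomorphic to $\P^1$ over $k$, and put $\delta=D.C$.
If $\sigma^*D-\delta E$ is nef, then $P$ has approximation constant
$\delta$, and $C$ is a curve of best approximation.
\end{thm}

\noindent
{\it Proof:} \/ Embed $X$ in $\P^N$ by a very ample multiple $qD$, with
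$P=[1:0:\ldots:0]$.  Then $\sigma$ and $\lambda$ embed $\widetilde X$ in
$\P^N\times\P^{N-1}$, and the two hyperplane classes restrict to
$q\sigma^*D$ and $q\sigma^*D-E$.  Their difference is $E$, so for
$Q\in X(k)-\{P\}$, regarded as a point of $\widetilde X$,
Lemma~\ref{projection} gives
\[H_E(Q)\gg H(Q)/H(\lambda(Q))\geq\dist(P,Q)^{-1}.\]
Their sum $2q\sigma^*D-E$ is ample.  Thus if $t$ is rational and
$1/(2q)<t<\delta$, the class $\sigma^*D-tE$ is a positive combination of
an ample class and a nef class, and so it is ample
\cite[Corollary~1.4.10]{La}.  Its height is bounded below, whence
\[H_D(Q)\gg H_E(Q)^t\gg\dist(P,Q)^{-t},\]
with constants independent of $Q$.  Given $\alpha<\delta$, we may take
$t>\alpha$.  It follows that $\dist(P,P_i)^\alpha H_D(P_i)\to\infty$ for
every sequence in $X(k)-\{P\}$ tending to $P$.

Now choose a $k$-isomorphism $\phi\colon\P^1\to C$ with $\phi(0)=P$, and
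put $P_i=\phi(1/i)$.  Then $\dist(P,P_i)\ll1/i$ and
$H_D(P_i)\ll i^\delta$, so $\dist(P,P_i)^\delta H_D(P_i)$ is bounded.
This sequence has approximation constant $\delta$, and no sequence has a
smaller one. \qed

\vspace{.1in}

For example, if $X=\P^N$ and $D$ is a hyperplane, then $\sigma^*D-E$ is
basepoint free.  Every $k$-rational line through $P$ is therefore a curve
of best approximation, with constant $1$.  Moreover, by
Lemma~\ref{projection}, a sequence with $\dist(P,P_i)H(P_i)\leq c$ lies on
the finitely many lines through $P$ given by the points of $\P^{N-1}(k)$
of height at most $c$.  This recovers Theorems~2.1 and~2.6 of \cite{Mc}.

\section{Rational Surfaces}

By a rational surface we mean a smooth projective surface $X$ over $k$
such that $\Xbar=X\times_k\bar k$ is rational.  It is {\em split} if every
divisor on $\Xbar$ is numerically equivalent to a divisor defined over
$k$.  Numerical and linear equivalence agree on $\Xbar$, and we write
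$\sim$ for both.

\begin{thm}\label{main}
Let $X$ be a split rational surface.  Assume that $\Xbar$ is $\P^2$, or is
obtained from $\F_n$ by $r\leq\max\{4,n+2\}$ successive blowups of points,
which may be infinitely near.  Let $P\in X(k)$, let $D$ be an ample
divisor, and let $\delta$ be the least $D$-degree of a curve on $\Xbar$
through $P$.  Then $P$ has approximation constant $\delta$, and it has a
curve of best approximation which has degree $\delta$ and is isomorphic to
$\P^1$ over $k$.
\end{thm}

We keep this notation for the two lemmas which make up the proof.  Degree
always means $D$-degree, and $K$ denotes the canonical class of $\Xbar$.
Since $D$ is ample, every nonzero effective divisor has positive degree,
and every effective divisor through $P$ has degree at least $\delta$.

\begin{lem}\label{anticanonical}
We have $-K.D\geq2\delta$.
\end{lem}

\noindent
{\it Proof:} \/ On $\P^2$ we have $-K.D=3\delta$.  Otherwise, let $S$ be a
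section of $\F_n\to\P^1$ with $S^2=-n$, and let $F$ denote the class of a
fibre, on $\F_n$ and on each of its blowups.  The class
$-K_{\F_n}-F\sim2S+(n+1)F$ has direct image
\[\operatorname{Sym}^2(\O\oplus\O(-n))\otimes\O(n+1)
=\O(n+1)\oplus\O(1)\oplus\O(1-n)\]
on $\P^1$.  Hence $h^0(-K_{\F_n}-F)=\max\{6,n+4\}\geq r+2$.

If $Y'\to Y$ is the blowup of a point $y$, then the sections of
$-K_{Y'}-F$ are the sections of $-K_Y-F$ which vanish at $y$.  Each blowup
thus lowers $h^0$ by at most one, and so $h^0(\Xbar,-K-F)\geq2$.  It
follows that some member of $|-K-F|$ passes through $P$.  So does some
member of $|F|$.  Both have degree at least $\delta$, and their sum is
anticanonical. \qed

\vspace{.1in}

Let $C$ be an integral curve on $\Xbar$.  We have $\chi(\O_{\Xbar})=1$,
and $h^2(K+C)=h^0(-C)=0$ by Serre duality.  Riemann--Roch and the
adjunction formula therefore give
\begin{equation}\label{adjoint}
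h^0(K+C)\geq1+\tfrac12\,C.(K+C)=p_a(C).
\end{equation}

\begin{lem}\label{descent}
Every effective divisor $C$ on $\Xbar$ satisfies
$D.C\geq\delta\mult_PC$.
\end{lem}

\noindent
{\it Proof:} \/ Suppose not.  Let $C$ be a counterexample of least degree,
and put $m=\mult_PC$.  Both sides of the inequality are additive in $C$,
so $C$ is integral.  By the definition of $\delta$, we have $m\geq2$.

Blowing up $P$ lowers the arithmetic genus of $C$ by $m(m-1)/2$
\cite[Corollary~V.3.7]{Ha}, and an integral curve has nonnegative
arithmetic genus.  Hence, by (\ref{adjoint}),
\[h^0(K+C)\geq\frac{m(m-1)}2>\frac{(m-1)(m-2)}2.\]
The number on the right is the number of monomials of degree less than
$m-2$ in two variables.  Some nonzero section of $K+C$ therefore vanishes
to order at least $m-2$ at $P$.  Let $C'$ be its divisor.  By
Lemma~\ref{anticanonical},
\[D.C'\leq D.C-2\delta<(m-2)\delta\leq\delta\mult_PC'.\]
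Thus $C'$ is a counterexample of smaller degree than $C$, which is a
contradiction. \qed

\vspace{.1in}

\noindent
{\it Proof of Theorem~\ref{main}:} \/ Choose a curve on $\Xbar$ of degree
$\delta$ through $P$.  Since $X$ is split, it is linearly equivalent to a
divisor $L$ defined over $k$.  The sections of $L$ which vanish at $P$
form a nonzero subspace of $H^0(X,L)\otimes_k\bar k$, and this subspace is
defined over $k$ because $P$ is.  Hence there is an effective divisor $C$
of degree $\delta$ through $P$ which is defined over $k$.

A geometric component of $C$ through $P$ already has degree at least
$\delta$, so $C$ is geometrically integral.  Lemma~\ref{anticanonical}
gives $D.(K+C)\leq-\delta<0$, so $h^0(K+C)=0$, and then $p_a(C)=0$ by
(\ref{adjoint}).  Thus $C$ is smooth of genus zero.  As it contains the
rational point $P$, it is isomorphic to $\P^1$ over $k$.

On the blowup of $\Xbar$ at $P$, the class $\sigma^*D-\delta E$ has degree
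$\delta>0$ on $E$.  Every other integral curve is the strict transform of
a curve $\Gamma$ on $\Xbar$, and on it the class has degree
$D.\Gamma-\delta\mult_P\Gamma$, which is nonnegative by
Lemma~\ref{descent}.  So $\sigma^*D-\delta E$ is nef, and
Theorem~\ref{criterion} applies to $C$. \qed

\begin{cor}\label{cases}
Conjecture~\ref{ratcurve} holds at every rational point of a split
rational surface of Picard rank at most six, and at every rational point
of a split surface obtained from $\F_n$ by at most $n+2$ blowups.
\end{cor}

\noindent
{\it Proof:} \/ By the classification of minimal rational surfaces
\cite[Chapter~V]{Be}, if $\Xbar$ is not $\P^2$ then it is obtained from
some $\F_n$ by some number $r$ of blowups.  Its Picard rank is then $r+2$.
Both statements now follow from Theorem~\ref{main}. \qed

\vspace{.1in}

The first statement contains Corollary~3.4 and Theorems~3.7 and~3.17 of
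\cite{Mc}, which deal with Picard rank at most four, as well as
Theorems~3.24 and~3.25, on the plane blown up at four or five points.  The
second contains Theorems~3.5 and~3.9 of \cite{Mc}, which assume $r<n$
together with conditions on the reducible fibres.

\begin{rem}\label{nonsplit}
Theorems~3.5 and~3.9 of \cite{Mc} do not explicitly ask for the centres of
the blowups to be $k$-rational, and indeed splitness is unnecessary in
their range.  Let $X\to\F_n$ be a $k$-morphism which over $\bar k$ is a
composition of $r<n$ blowups.  We used splitness only to find a curve of
degree $\delta$ through $P$ defined over $k$, so it suffices to find one
here.

Let $S,E_1,\ldots,E_r$ be the total transforms on $\Xbar$ of the negative
section and of the exceptional curves, and let $S'$ be the strict
transform of the negative section.  The classes $E_i$ and $F-E_i$ are
represented by effective divisors supported in fibres.  If $C\neq S'$ is
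an integral curve not contained in a fibre, then $a=C.F\geq1$,
$b=C.S\geq0$, and $m_i=C.E_i$ lies between $0$ and $a$.  Comparing
intersection numbers with $S$, $F$ and the $E_i$ gives
\[C\sim aS+\Bigl(an+b-\sum m_i\Bigr)F+\sum m_i(F-E_i).\]
The middle coefficient is at least $a(n-r)\geq1$, so
$D.C>D.F\geq\delta$.

A curve of degree $\delta$ through $P$ is therefore a component of the
union of $S'$ with the fibre through $P$.  This union has simple normal
crossings, and its dual graph is a tree, on which the Galois group acts
fixing $S'$.  At most two components contain $P$.  If there are two, they
are adjacent, and so lie at different distances from $S'$ in the tree.
Each component through $P$ is thus Galois stable, and hence defined over
$k$.
\end{rem}

\section{Further Remarks}

The bound on the number of blowups entered only through
Lemma~\ref{anticanonical}.  The conclusion of Theorem~\ref{main} therefore
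holds on any split rational surface, for any $P$ and $D$ such that some
curve through $P$ has degree at most $-K.D/2$.

This inequality can fail in Picard rank seven.  On a smooth cubic surface
with $D=-K$, a point $P$ lying on no line has $\delta=2$, whereas
$-K.D=3$.  If the tangent plane section has a cusp at $P$, then it carries
a sequence with approximation constant $3/2$, as observed in
\cite[Section~4]{Mc}.  So six is the largest Picard rank up to which a
curve of least degree is always a curve of best approximation.  For
Conjecture~\ref{ratcurve} on cubic surfaces, see \cite{MR2}.  Our argument
also says nothing about varieties of nonnegative Kodaira dimension, for
which \cite[Theorem~4.2]{Mc} gives a separate result conditional on
Vojta's Main Conjecture.

Finally, work since \cite{MR1} measures distance at a single place $v$,
which may be finite.  In our normalization, this amounts to replacing
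$\dist$ by $\dist_v^{w_v}$.  Theorem~\ref{main} holds in that setting as
well.  Lemma~\ref{projection} remains true, because the factors at the
other places are at most one.  In the proof of Theorem~\ref{criterion},
replace $1/i$ by $y^{-i}$, where $y\in k$ is chosen by strong
approximation to satisfy $|y|_v>1$ and $|y|_u\leq1$ for all places
$u\neq v$.  Then $\dist_v(0,y^{-i})^{w_v}H(y^{-i})=1$, and the rest of the
argument is unchanged.

\begin{thebibliography}{LMS}

\bibitem[Be]{Be} A.~Beauville, {\em Complex Algebraic Surfaces}, second
edition, Cambridge University Press, 1996.

\bibitem[Ca]{Ca} D.~C.~Casta\~neda Santos, {\em Rational approximations on
smooth rational surfaces}, Ph.D. thesis, University of Waterloo, 2019.

\bibitem[Ha]{Ha} R.~Hartshorne, {\em Algebraic Geometry}, Graduate Texts
in Mathematics 52, Springer, 1977.

\bibitem[HS]{HS} M.~Hindry and J.~Silverman, {\em Diophantine Geometry: An
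Introduction}, Graduate Texts in Mathematics 201, Springer, 2000.

\bibitem[Hu]{Hu} Z.~Huang, {\em Rational approximations on toric
varieties}, arXiv:1809.02001.

\bibitem[La]{La} R.~Lazarsfeld, {\em Positivity in Algebraic Geometry I},
Springer, 2004.

\bibitem[LMS]{LMS} B.~Lehmann, D.~McKinnon and M.~Satriano, {\em
Approximating rational points on surfaces}, Proc. Amer. Math. Soc. 153
(2025), 1903--1915.

\bibitem[Mc]{Mc} D.~McKinnon, {\em A conjecture on rational approximations
to rational points}, J. Algebraic Geom. 16 (2007), 257--303.  Numbering
follows arXiv:math/0504303.

\bibitem[MR1]{MR1} D.~McKinnon and M.~Roth, {\em Seshadri constants,
Diophantine approximation, and Roth's theorem for arbitrary varieties},
Invent. Math. 200 (2015), 513--583.

\bibitem[MR2]{MR2} D.~McKinnon and M.~Roth, {\em An analogue of
Liouville's Theorem and an application to cubic surfaces}, Eur. J. Math. 2
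(2016), 929--959.

\bibitem[MS]{MS} D.~McKinnon and M.~Satriano, {\em Approximating rational
points on toric varieties}, Trans. Amer. Math. Soc. 374 (2021),
3557--3577.

\bibitem[Sa]{Sa} T.~Sano, {\em Seshadri constants on rational surfaces
with anticanonical pencils}, arXiv:0908.4502.

\end{thebibliography}

\end{document}
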